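\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{{\rm d}}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}
\title{\bf From Kaluza-Klein magnetic monopoles back to Taub-NUT: a uniqueness theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the static vacuum solutions of Kaluza-Klein theory, on a torus of any dimension, which are asymptotically flat in four dimensions, regular in the higher dimension and free of bubbles. Any number of magnetic monopoles and non-degenerate horizons is allowed, and no symmetry of three dimensional space is assumed. We show that the solution is either a multi-Taub-NUT monopole or a single spherical magnetic black hole. Hence a black hole cannot be in static equilibrium with monopoles, and neither can monopoles of different charges with each other. When bubbles are allowed, we obtain a sharp inequality between the mass and the charges, which is saturated by exactly these two families.
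\end{abstract}

\section{Introduction}

In the theory of Kaluza and Klein, a smooth vacuum geometry can appear in four dimensions as a charged point particle. The best known example is the magnetic monopole of Gross, Perry and Sorkin \cite{GP,So}, which is built from the Taub-NUT metric. Riazi and Hashemi \cite{RH} studied a spherically symmetric five dimensional ansatz with one unknown function. They found the Taub-NUT form, with either sign of the parameter, and showed that the negative sign describes a singular monopole with no horizon and no gravitational mass. This raises the question of which static magnetic solutions exist when no ansatz is made.

The black hole uniqueness theorems give an answer if the \emph{four} dimensional fields are smooth outside the horizon. Breitenlohner, Maison and Gibbons \cite{BMG} considered connected horizons in a large class of Kaluza-Klein models. Mars and Simon \cite{MS2} used the doubling method of Bunting and Masood-ul-Alam \cite{BM} to allow disconnected horizons. Their theorem covers one extra dimension with a purely magnetic field, under a genericity condition on the charges, and they left open the construction of the required conformal factors for general models. Four dimensional smoothness excludes monopoles from the outset. For one extra dimension and no horizon, Mars and Simon \cite{MS1} classified the solutions without monopoles, and Li and Sun \cite[Prop.~B.1]{LS} extended this to monopoles for axisymmetric metrics with a semi-free circle action. An explicit static solution with a black hole next to a monopole is known, and it has a conical singularity \cite{Ford,CT}. We know of no earlier theorem which rules out regular configurations of this kind, or configurations of monopoles belonging to different circles.

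Here we prove such a theorem for any number $k$ of extra dimensions. We assume neither axial symmetry nor a genericity condition, and we allow exceptional orbits and arbitrary topology. We exclude only bubbles, which are surfaces on which a circle of the torus shrinks to zero. This exclusion is necessary \cite{EHO,CT}, and we show that it is equivalent to a single equation between the charges at infinity. The main new tool is a conformal factor, formed from $2^k$ combinations of the eigenvalues of the Maison matrix, for which the scalar curvature is a sum of squares. For $k=1$ it reduces to the factor of \cite{MS2}.

Section 2 gives our assumptions and the reduced field equations. In section 3 we describe the two families of solutions and prove that there are no others. The last section discusses the consequences.

\section{Kaluza-Klein Theory On A Torus}

We consider static metrics $\dd s^2=-N^2\dd t^2+g$, where $g$ is a smooth Riemannian metric on a connected manifold $M$ of dimension $n=3+k$, $k\ge1$. We assume the following.

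\begin{itemize}
\item[(a)] In the interior of $M$ we have $N>0$ and the vacuum equations $N\Ric(g)=\nabla^2N$, $\Delta_gN=0$. The boundary $\partial M$ is compact, and may be empty or disconnected. It is a non-degenerate horizon: $g$ extends smoothly by reflection to the double of $M$, and $N$ extends as a smooth odd function with $\dd N\ne0$ on $\partial M$.
\item[(b)] The torus $T^k$ acts on $M$, preserving $g$ and $N$.
\item[(c)] Outside a compact set the action is free, the orbit space is the exterior of a ball in $\RR^3$, and
\begin{equation}\label{kk}
g=h+G_{ab}\,\theta^a\theta^b,\qquad F^a=\dd\theta^a,\qquad a,b=1,\dots,k,
\end{equation}
where $h_{ij}-\delta_{ij}$, $G_{ab}-\delta_{ab}$ and $N-1$ are $O(r^{-1})$, and $F^a=O(r^{-2})$.
\end{itemize}
Here $h$ is the metric of the orbit space, the $\theta^a$ are connection forms, and $G_{ab}=g(K_a,K_b)$ for a basis $K_a$ of generators of the torus. We write $K_\xi=\xi^aK_a$. In every expression $O(r^{-\alpha})$, each derivative is understood to decay faster by one power of $r$. If $\partial M$ is empty, the double means $M$ itself, and $N\equiv1$ by the maximum principle.

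\subsection{Topology}

No connected double cover of $M$ contains two copies of the end. To see this, note that minimizing geodesics between interior points avoid the totally geodesic boundary. Let $J$ be the polar volume element along such a geodesic, $s$ the arc length and $y=(\log NJ)'$. The Riccati equation and (a) give $y'\le-y^2/n$, so $NJ/s^n$ does not increase. Suppose that a compact set $C$ of diameter $d$ separates two ends, and take the origin in the first end at distance $D$ from $C$. All minimizing geodesics to the second end cross $C$. The integral of $N$ over the part of that end within distance $L$ of $C$ is therefore at most a constant times $(L+d)[(D+L+d)/(D-1)]^n$. Letting $D\to\infty$ gives linear growth in $L$, whereas (c) gives cubic growth.

It follows that $M$ is orientable. It also follows that a closed one-form which is exact on the end is exact on $M$. Otherwise some primitive class in $H^1(M;\mathbb Z)$ would vanish on the end, and its reduction modulo 2 would define such a cover.

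\subsection{Monopoles and bubbles}\label{local}

A \emph{bubble} is a component of codimension two of the fixed set of a circle in $T^k$. Suppose that there are none, and let $H$ be an isotropy group of dimension $j$. It acts faithfully on the normal space $\RR^{3+j}$ of its orbit, preserving orientation. If $j=0$, the orbit space is locally an oriented orbifold. If $j\ge2$, the identity component of $H$ rotates at most $\lfloor(3+j)/2\rfloor\le j$ orthogonal planes. By faithfulness some circle then rotates only one plane, and this gives a bubble. In the remaining case $j=1$, the identity component must rotate both planes of $\RR^4$. We call such an orbit a \emph{monopole}. Monopoles are isolated, finite in number and disjoint from $\partial M$.

Near a monopole, the orbit space is the quotient of a normal ball $B^4$ by $H$. Let $K_\xi$ generate the identity component of $H$. Projecting orthogonally to $k-1$ complementary generators defines a smooth metric $g'$ on $B^4$, Euclidean at the centre. The metric $h$ is the quotient of $g'$, and $\det G$ is a smooth positive multiple of $g'(K_\xi,K_\xi)$. If $\rho=e^{-s}$ is the radius in $B^4$, we conclude that as $s\to\infty$
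\begin{equation}\label{cone}
\rho^{-2}h\to\dd s^2+h_S,\qquad \rho^{-2}\det G\to\text{a positive function on }S,
\end{equation}
with all derivatives. Here $S=S^3/H$ is a two dimensional orbifold, and its quotient metric $h_S$ has curvature at least $1$ by O'Neill's formula.

\subsection{The reduced equations}

We now allow bubbles again. Put
\begin{equation}
\tau=N^2\det G,\qquad\gamma=\tau h,\qquad V=-\log N .
\end{equation}
Let $Z$ be the zero set of $\tau$. Its complement $M_0$ is connected. Unless another metric is indicated, $\nabla$, $\Delta$ and the products of gradients refer to $\gamma$, in orbifold charts where necessary.

Regarding the $K_a$ as one-forms, we define the magnetic potentials by
\begin{equation}\label{twist}
\dd\omega_a=N*_g(K_1\wedge\dots\wedge K_k\wedge\dd K_a)=\tau\,G_{ab}*_\gamma F^b .
\end{equation}
These forms are closed by the Maxwell equations. They are exact on the end, whose orbit space is simply connected, and hence exact on $M$. Thus $\omega$ is a smooth invariant function with values in $\RR^k$, even on the double, which we normalize to vanish at infinity.

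On vectors $v=(\xi,c)\in\RR^k\times\RR$ we introduce two Lorentzian quadratic forms,
\begin{equation}\label{chi}
\chi(v,v)=G(\xi,\xi)-\frac{(c-\omega(\xi))^2}{\tau},\qquad\eta(v,v)=|\xi|^2-c^2 .
\end{equation}
Then $\det\chi=-N^{-2}$, and $\chi\to\eta$ at infinity. For a static metric, Maison's form of the vacuum equations \cite{Ma} reads
\begin{equation}\label{field}
\nabla\cdot(\chi^{-1}\nabla\chi)=0,\qquad
\Ric(\gamma)=\dd V^2+\tfrac14\tr(\chi^{-1}\dd\chi)^2 .
\end{equation}
The first equation implies $\Delta V=0$, and its components are
\begin{align}
\Delta G&=\nabla G\cdot G^{-1}\nabla G+\tau^{-1}\nabla\omega\cdot\nabla\omega^T,\nonumber\\
\Delta\omega&=\nabla G\cdot G^{-1}\nabla\omega+\nabla\log\tau\cdot\nabla\omega,\label{comp}\\
\Delta\log\tau&=\tau^{-1}\nabla\omega^T\cdot G^{-1}\nabla\omega.\nonumber
\end{align}
The flat Laplacians of $N$, $G$ and $\omega$ are therefore $O(r^{-4})$. Up to terms $O(r^{-3/2})$ we get
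\begin{equation}\label{charges}
N=1-\frac mr,\qquad G=1-\frac\Sigma r,\qquad\omega=\frac Pr,\qquad\chi=\eta-\frac Qr,
\end{equation}
where
\begin{equation}\label{Q}
Q=\begin{pmatrix}\Sigma&-P\\-P^T&\sigma+2m\end{pmatrix},\qquad\sigma=\tr\Sigma .
\end{equation}
The constant $m$ is the gravitational (Komar) mass, $\Sigma$ is the matrix of scalar charges, and $P$ is the vector of magnetic charges.

\begin{lemma}\label{max}
Let $f$ be a bounded invariant function on $M_0$ with $\Delta f\ge0$ and $f\to c$ at infinity. Then $f\le c$. If $f$ is also continuous on $M$ and not constant, then $f<c$ on all of $M$, and $c-f\ge\epsilon/r$ at large $r$ for some $\epsilon>0$.
\end{lemma}

\begin{proof}
On invariant functions, $\tau\Delta$ is the Laplacian of the Riemannian metric $g+N^2\dd t^2$. Near each component of $\partial M$ this metric closes smoothly if $t$ has period $2\pi/|\dd N|_g$. The set $Z$ is then locally a finite union of submanifolds of codimension at least two, so it is removable for bounded subharmonic functions. Hence the strong maximum principle applies across $Z$. The last claim follows by comparison with $r^{-1}+r^{-3/2}$, which is subharmonic at large $r$.
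\end{proof}

Since $\Delta N=N|\nabla V|^2$, the lemma shows that $m>0$ if there is a horizon. Otherwise $m=0$.

\section{Taub-NUT Monopoles And Magnetic Black Holes}

Two families of solutions without bubbles have long been known. The first consists of the multi-Taub-NUT monopoles \cite{Ha,GP,So},
\begin{equation}\label{TN}
\dd s^2=-\dd t^2+w\,\dd{\bf x}^2+\frac1w(\dd\psi+\mathcal A)^2+\sum_{a=2}^k\dd y_a^2,\qquad
w=1+\sum_j\frac{q}{|{\bf x}-{\bf x}_j|},
\end{equation}
where $\dd\mathcal A=*\dd w$ and $4\pi q$ is the period of $\psi$. The empty sum gives the flat vacuum. The second consists of the magnetic black holes (see \cite{GW,IM}),
\begin{align}\label{BH}
\dd s^2={}&-\Big(1-\frac{2m}r\Big)\dd t^2+w\Big(\frac{\dd r^2}{1-2m/r}+r^2\dd\Omega^2\Big)\nonumber\\
&+\frac1w\Big(\dd\psi+\sqrt{q(q+2m)}\cos\theta\,\dd\phi\Big)^2+\sum_{a=2}^k\dd y_a^2,\qquad w=1+\frac qr,
\end{align}
with $m>0$, $q\ge0$ and $r\ge2m$. Our result is the following.

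\begin{theorem}
Consider a solution satisfying {\rm(a)}, {\rm(b)} and {\rm(c)}.
\begin{itemize}
\item[\rm(i)] If it has no bubbles, then it is given by Eq.~\eqref{TN} or Eq.~\eqref{BH}, after a constant rotation of the $K_a$ and in local coordinates on the fibres.
\item[\rm(ii)] With or without bubbles, $\Sigma\ge0$ and $PP^T\le(\sigma+2m)\Sigma$. In particular
\begin{equation}\label{ineq}
|P|^2\le\sigma(\sigma+2m).
\end{equation}
Equality holds in Eq.~\eqref{ineq} if and only if there are no bubbles.
\end{itemize}
\end{theorem}

For a single black hole, the equality is an instance of the quadratic mass formula of \cite{BrM}.

We first adapt the positive mass theorem to the singularities of section \ref{local}. A maximum principle then divides the solutions into an extreme case, which gives Eq.~\eqref{TN}, and a non-extreme case, which gives Eq.~\eqref{BH} when there are no bubbles.

\subsection{Zero mass with punctures}

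We call an end of a Riemannian 3-orbifold a \emph{puncture} if it has the form $(0,\infty)\times S$ with metric $\Phi^4g_c$, and the following hold as $s\to\infty$. The metric $g_c$ converges in $C^2$ to $\dd s^2+h_S$, where $(S,h_S)$ is a closed 2-orbifold of positive curvature. The positive function $\Phi$ and its first two derivatives decay exponentially.

\begin{lemma}\label{pmt}
Let $(X,\hat g)$ be a connected oriented 3-orbifold made of a compact part, finitely many punctures, and one end $\RR^3\setminus\text{ball}$ on which $\hat g=\delta+O(r^{-1})$ and $\Ric=O(r^{-4})$. If the scalar curvature $R$ is non-negative, then $X$ is Euclidean $\RR^3$ with finitely many points removed.
\end{lemma}

We use the positive mass theorem in this form \cite{SY,Wi}: on a smooth complete asymptotically flat 3-manifold with integrable $R\ge0$, every end has non-negative ADM mass. The reduction to it follows the deformation argument of \cite{SY}. For the smoothing of edges, compare \cite{LM}.

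\begin{proof}
The ADM mass is a multiple of the limiting flux of $(R_{ij}-\frac12R\hat g_{ij})x^j$ through large spheres \cite{MT}, so it vanishes. By treating the points with non-cyclic local group as further punctures, we may assume that the singular set consists of disjoint curves.

Suppose that $\Ric\not\equiv0$. For small $\epsilon>0$ there are then metrics $g_\epsilon$, equal to $\hat g$ outside a fixed ball in the regular part, and functions $f_\epsilon$ supported in that ball, such that
\[
f_\epsilon\le R(g_\epsilon),\qquad|f_\epsilon|\le C\epsilon,\qquad\int f_\epsilon\ge c\epsilon,\qquad c>0 .
\]
Indeed, let $\zeta$ be a suitable cutoff function. If $R\not\equiv0$, take $g_\epsilon=\hat g$ and $f_\epsilon=\epsilon\zeta R$. If $R\equiv0$, take $g_\epsilon=\hat g-\epsilon\zeta\Ric$ and $f_\epsilon=R(g_\epsilon)$, whose integral is $\epsilon\int\zeta|\Ric|^2+O(\epsilon^2)$.

At each puncture replace $\Phi$ by $\Phi+\epsilon^2\zeta_1$. Here $\zeta_1$ is a fixed cutoff function, equal to $1$ for large $s$ and supported where $R(g_c)>0$. We have $R(\Phi^4g_c)=\Phi^{-5}(-8\Delta_{g_c}+R(g_c))\Phi$. The new scalar curvature is therefore positive where $\zeta_1=1$, and at least $-C\epsilon^2$ in the compact transition region. The new metric converges to $\epsilon^8(\dd s^2+h_S)$, so far along the end we can make it exactly a product while keeping $R>0$. We cut there and double across the cuts, if there are any. The result has one or two asymptotically flat ends of zero mass, and its singular set is a finite union of disjoint closed geodesics.

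Near such a geodesic, use Fermi coordinates with a parallel frame. If the local group has order $l$, the metric is $\dd z^2+\dd\rho^2+l^{-2}\rho^2\dd\vartheta^2$, identified by a screw motion, plus a remainder which is smooth and $O(\rho^2)$ in the local cover. Cut off the remainder in $\delta<\rho<2\delta$. The curvature stays bounded as $\delta\to0$. In $\rho<\delta$, replace the flat cone by a rescaled copy of a fixed rotationally symmetric cap of non-negative curvature. This gives smooth manifolds, bi-Lipschitz to the orbifold with a fixed constant. For fixed $\epsilon$, the negative scalar curvature added in this step is bounded and is supported in volume $O(\delta^2)$. It thus tends to zero in $L^1$ and in $L^{3/2}$.

Choose $\delta$ sufficiently small in terms of $\epsilon$. We obtain a smooth compactly supported function $f\le R$ such that, for all compactly supported $\varphi$,
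\[
\int f\ge\frac{c\epsilon}2,\qquad\int|f|\le C\epsilon,\qquad\int|f|\varphi^2\le C\epsilon\int|\nabla\varphi|^2 .
\]
Here and in the next paragraph we use the smoothed metric. The constant $C$ is independent of $\epsilon$, because all of $f$ except the arbitrarily small edge term is supported in a fixed compact set. For that part the Sobolev inequality is needed only on a fixed connected region containing an end.

For small $\epsilon$ the operator $-8\Delta+f$ is coercive. Hence there is a positive solution $U=1+\varphi$ of $-8\Delta U+fU=0$ with $\varphi\to0$ at infinity. Testing with $\varphi$ gives $\|\nabla\varphi\|_{L^2}=O(\epsilon)$ and $\int f\varphi=O(\epsilon^2)$. After multiplying the metric by $U^4$, the scalar curvature is $U^{-4}(R-f)\ge0$, while the sum of the masses is $-\frac1{16\pi}\int fU<0$. This contradiction shows that $\Ric\equiv0$, so $\hat g$ is flat.

A flat orbifold is covered by a manifold, and a complete one is a quotient of Euclidean space \cite{Th}. The universal cover of a puncture has finitely many sheets, since $S$ has positive curvature, so it is completed by one point $o$. Normalize its developing map $\mathcal D$ by $\mathcal D(o)=0$. Shortest paths to $o$ develop into straight segments, so $|\mathcal D|={\rm dist}(\cdot,o)$ near $o$. There $\mathcal D$ is a proper local isometry onto a punctured ball, and hence an isometry. The completion of $X$ is thus a complete flat orbifold $\RR^3/\Gamma$. The volume growth of the end forces $\Gamma$ to be trivial.
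\end{proof}

\subsection{The two cases}

For a unit vector $\xi\in\RR^k$ define
\begin{equation}
W=\sqrt{\tau\,G(\xi,\xi)},\qquad E_\xi=W+\omega(\xi).
\end{equation}
For $k=1$ these are the Ernst-type potentials of \cite{MS1,MS2}. At a point of $M_0$, choose a constant basis $\xi_j$ which is $G$-orthonormal there, with $\xi_1$ a positive multiple of $\xi$. Put $a_j=\nabla G(\xi_1,\xi_j)$ and $b_j=\tau^{-1/2}\nabla\omega(\xi_j)$. Eq.~\eqref{comp} gives
\begin{align*}
\Delta W&=W\Big(|\nabla\log W|^2+|b_1|^2+\tfrac12\sum_{j\ge2}\big(|a_j|^2+|b_j|^2\big)\Big),\\
\Delta\omega(\xi)&=W\Big(2\nabla\log W\cdot b_1+\sum_{j\ge2}a_j\cdot b_j\Big),
\end{align*}
and so
\begin{equation}
\Delta E_\xi=W\Big(|\nabla\log W+b_1|^2+\tfrac12\sum_{j\ge2}|a_j+b_j|^2\Big)\ge0 .
\end{equation}
The function $E_\xi$ is continuous on $M$ and tends to $1$. By Lemma \ref{max} there are two possibilities. In the \emph{extreme} case, $E_\xi\equiv1$ for some $\xi$. In the \emph{non-extreme} case, for every $\xi$ we have $E_\xi<1$ on $M$ and $1-E_\xi\ge\epsilon_\xi/r$ at large $r$.

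\subsection{The extreme case}

Here $W=1-\omega(\xi)$, and this excludes both horizons and bubbles. Let $\rho$ be the distance to one of them, near a generic point. At a horizon, or at a bubble on which $K_\xi\ne0$, the function $W$ is comparable to $\rho$, but $\dd\omega=O(\rho)$ by Eq.~\eqref{twist}. At a bubble on which $K_\xi=0$, the function $W$ is comparable to $\rho^2$. But there $K_\xi$ is a plane rotation to leading order, so $K_\xi\wedge\dd K_\xi$ and $\dd\omega(\xi)$ are $O(\rho^2)$. Both situations are impossible. Thus $N=1$, and $Z$ consists of monopoles.

Rotate the basis so that $\xi$ is its first vector, and put $v=(\xi,1)$. Then $\chi(v,v)\equiv0$, so the covectors $(\nabla\chi)v$ annihilate $v$. On the annihilator of the null vector $v$, the form $\chi^{-1}$ is positive semidefinite, with kernel spanned by $\chi v$. Eq.~\eqref{field} gives
\[
0=\Delta\chi(v,v)=(\nabla\chi)v\cdot\chi^{-1}(\nabla\chi)v,
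\]
so $(\nabla\chi)v$ is proportional to $\chi v$. Hence $\chi v=f\eta v$ for a function $f$, and $\log f$ is harmonic by Eq.~\eqref{field}. Evaluating on $(0,1)$ gives
\[
f=W/\tau=\sqrt{G_{11}/\det G}.
\]
This is bounded away from zero, because $\det G\le CG_{11}$. It is also bounded above. Indeed, $W$ is smooth, non-negative and zero on each monopole, so $W=O(\rho^2)$ there, and Eq.~\eqref{cone} applies. Lemma \ref{max}, applied to $\pm\log f$, gives $f=1$ and $G_{11}=\tau=W$.

For $a\ge2$, let $v_a$ be the $a$-th basis vector of $\RR^k\times\{0\}$. From $\chi(v,v_a)=0$ we get $\omega_a=-G_{1a}$. Therefore
\[
\chi(v_a,v_b)=G_{ab}-G_{1a}G_{1b}/G_{11}
\]
is a bounded positive matrix of determinant one. Its trace is subharmonic, because $(\nabla\chi)v_a$ annihilates $v$. By Lemma \ref{max} the trace is at most $k-1$. The inequality between arithmetic and geometric means then shows that the matrix is the identity.

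Now $\Delta\chi(v_a,v_a)=0$ implies, as before, that $\chi v_a=\eta v_a+z_a\eta v$ with $z_a$ harmonic. Evaluating on $(0,1)$ gives $z_a=G_{1a}/G_{11}$. The smooth invariant function $G_{1a}$ vanishes on each monopole. So does its differential, since the isotropy group fixes no normal covector. Hence $z_a$ is bounded, and $z_a=0$ by Lemma \ref{max}.

With $w=1/\tau$ we have found
\begin{equation}\label{ext}
G={\rm diag}(w^{-1},1,\dots,1),\qquad\omega=(1-w^{-1})\,\xi,\qquad\eta-\chi=(w-1)\,\eta v\otimes\eta v .
\end{equation}
Eqs.~\eqref{twist} and \eqref{field} reduce to
\[
\Delta w=0,\qquad\Ric(\gamma)=0,\qquad F^1=*_\gamma\dd w,\qquad F^a=0\quad(a\ge2).
\]
By Eq.~\eqref{cone} the monopoles are punctures of $\gamma$. Lemma \ref{pmt} shows that $\gamma$ is the Euclidean metric on $\RR^3$ with finitely many points ${\bf x}_j$ removed. The positive harmonic function $w$ diverges at these points, so $w=1+\sum q_j/|{\bf x}-{\bf x}_j|$ with $q_j>0$.

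There are no orbifold curves, so the isotropy group of each monopole acts freely on $S^3$. It is therefore the circle generated by $K_1$, acting by the Hopf action. The flux $4\pi q_j$ then equals the period of $K_1$ for every $j$. This is Eq.~\eqref{TN}.

\subsection{The eigenvalues in the non-extreme case}\label{eig}

Bubbles are still allowed in this subsection. The inequalities $E_\xi<1$ give $|\omega|<1$ on $M$. By Eq.~\eqref{chi}, they also show that $\chi$ is negative on all nonzero vectors which are causal for $\eta$. The bounds at infinity show that $Q$ is positive on the nonzero null vectors of $\eta$.

On the timelike directions of $\eta$, the ratio $\chi(v,v)/\eta(v,v)$ tends to $+\infty$ at the light cone. It attains its minimum at a unit vector $e_0$, which is an eigenvector of $A=\eta^{-1}\chi$. We complete it to an $\eta$-orthonormal eigenbasis $e_0,\dots,e_k$. Since $\chi$ is Lorentzian and is negative on $e_0$ and on $e_0+e_i$, the eigenvalues satisfy $\mu_0>\mu_i>0$. Here and below, $i$ and $j$ run over $1,\dots,k$. Write
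\begin{equation}
\mu_0=e^{2x_0},\qquad\mu_i=e^{-2x_i},\qquad Y=\sum_ix_i .
\end{equation}
From $\det A=N^{-2}$ we have $x_0=V+Y$.

Since $\mu_0$ is simple, there is locally an $\eta$-orthonormal frame, depending smoothly on $\chi$, in which $A=\mu_0\oplus e^{-2B}$. Here $B$ is a symmetric matrix with eigenvalues $x_i$. The same diagonalization applies to $-Q$, which is negative on the light cone. Near infinity the frame can therefore be taken to depend smoothly on $r(\eta-\chi)$, and
\begin{equation}\label{B}
rB=B_\infty+O(r^{-1/2})
\end{equation}
for a constant matrix $B_\infty$.

We next examine the eigenvalues near $Z$. The matrix $\tau A$ is smooth on the double. On $Z$ it has rank one, with nonzero eigenvalue $1-|\omega|^2>0$. Hence
\begin{equation}
\nu=\tau\mu_0
\end{equation}
extends to a smooth positive function on the double. Moreover, $A$ differs from a smooth matrix by $\tau^{-1}$ times a smooth matrix of rank one. So the polynomial
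\[
\tau\det(z-A)=(\tau z-\nu)\prod_i(z-\mu_i)
\]
has smooth coefficients. As $\nu>0$, we can solve for the coefficients of the last product, starting from the constant term. Thus \emph{every symmetric polynomial in $\mu_1,\dots,\mu_k$ is smooth on the double.}

At a point where the eigenvalues are distinct, freeze the eigenbasis and put
\[
p_{\alpha\beta}=\frac{(\nabla\chi)(e_\alpha,e_\beta)}{2\sqrt{\mu_\alpha\mu_\beta}},\qquad 0\le\alpha,\beta\le k .
\]
Eq.~\eqref{field} says that $\Delta A=\nabla A\cdot A^{-1}\nabla A$. Second order perturbation theory then gives
\[
\Delta\mu_\alpha=\frac{|\nabla\mu_\alpha|^2}{\mu_\alpha}+\sum_{\beta\ne\alpha}\Big(\frac1{\mu_\beta}+\frac2{\mu_\alpha-\mu_\beta}\Big)\nabla A_{\alpha\beta}\cdot\nabla A_{\beta\alpha},
\]
where $\nabla A_{\alpha\beta}\cdot\nabla A_{\beta\alpha}=4\eta_{\alpha\alpha}\eta_{\beta\beta}\mu_\alpha\mu_\beta|p_{\alpha\beta}|^2$. From this and the trace of the second equation in \eqref{field} we obtain
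\begin{align}
\Delta x_i&=-2\coth(x_0+x_i)|p_{0i}|^2+2\sum_{j\ne i}\coth(x_i-x_j)|p_{ij}|^2,\label{dx}\\
R(\gamma)&=|\nabla V|^2+\sum_{\alpha=0}^k|\nabla x_\alpha|^2+2\sum_{i<j}|p_{ij}|^2-2\sum_i|p_{0i}|^2 .\label{R}
\end{align}
By the field equations, the Laplacian of any smooth function of $\chi$ is a continuous expression in $\chi$ and $\nabla\chi$. The algebraic relations that we derive for such functions therefore remain valid when some of the $x_i$ coincide.

For each positive integer $l$, Eq.~\eqref{dx} yields
\[
\Delta\sum_i\mu_i^l\ge4l\sum_i\mu_i^l\coth(x_0+x_i)|p_{0i}|^2+4l\sum_{i<j}(\mu_j^l-\mu_i^l)\coth(x_i-x_j)|p_{ij}|^2\ge0 .
\]
Lemma \ref{max} gives $\sum_i\mu_i^l\le k$. Letting $l\to\infty$, we find $\mu_i\le1$ and hence $\mu_0\ge1$. In other words,
\begin{equation}\label{pos}
x_i\ge0,\qquad\eta-\chi\ge0 .
\end{equation}

\subsection{The conformal factor}

For each subset $I$ of $\{1,\dots,k\}$ let
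\begin{equation}
\ell_I=\frac V2+\sum_{i\in I}x_i,\qquad
c_I=\begin{cases}2^{-k-1},&I\ne\emptyset,\\ \frac12+2^{-k-1},&I=\emptyset.\end{cases}
\end{equation}
The weights $c_I$ add up to one. The $\ell_I$ are the $2^k$ expressions $\frac12(x_0\pm x_1\pm\dots\pm x_k)$, so averaging over the signs gives
\begin{equation}\label{avg}
8\sum_Ic_I|\nabla\ell_I|^2=|\nabla V|^2+\sum_{\alpha=0}^k|\nabla x_\alpha|^2 .
\end{equation}
We define
\begin{equation}\label{u}
u_+=\prod_I(\cosh\ell_I)^{c_I},\qquad u_-=\prod_I(\sinh\ell_I)^{c_I}.
\end{equation}
The factor $u_-$ is used only when there is a horizon, and then all $\ell_I$ are positive. The sums $\sum_{i\in I}x_i$ are the eigenvalues of $B$ acting as a derivation on the exterior algebra of $\RR^k$. Hence $u_\pm$ can be written in terms of determinants, and they are smooth functions of $\chi$.

Let $u$ be $u_+$ or $u_-$, and correspondingly let $t_I$ be $\tanh\ell_I$ or $\coth\ell_I$. In both cases $t_I\ge0$ by Eq.~\eqref{pos}, and
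\[
\nabla\log u=\sum_Ic_It_I\nabla\ell_I,\qquad
\Delta\log u=\sum_Ic_I(1-t_I^2)|\nabla\ell_I|^2+\sum_if_i\,\Delta x_i,
\]
where $f_i=2^{-k-1}\sum_{I\ni i}t_I$. We insert Eqs.~\eqref{dx}, \eqref{R} and \eqref{avg} into
\[
u^4R(u^4\gamma)=R(\gamma)-8\Delta\log u-8|\nabla\log u|^2
\]
and find
\begin{equation}\label{key}
u^4R(u^4\gamma)=4\sum_{I,J}c_Ic_J\,|t_I\nabla\ell_I-t_J\nabla\ell_J|^2+\sum_iC_i|p_{0i}|^2+\sum_{i<j}C_{ij}|p_{ij}|^2,
\end{equation}
with
\[
C_i=16f_i\coth(x_0+x_i)-2,\qquad C_{ij}=2-16(f_i-f_j)\coth(x_i-x_j).
\]

The signs of these coefficients follow from the addition formula
\[
t_I\pm t_J=(1\pm t_It_J)\tanh(\ell_I\pm\ell_J),
\]
which holds for both choices of $t_I$. For $C_i$, we pair each of the $2^{k-1}$ sets $I\ni i$ with $I^*=I^c\cup\{i\}$, so that $\ell_I+\ell_{I^*}=x_0+x_i$. For $C_{ij}$, we pair $I\cup\{i\}$ with $I\cup\{j\}$, where $I$ runs over the $2^{k-2}$ sets containing neither index. The constant terms cancel exactly, and we are left with
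\begin{equation}
C_i=2^{2-k}\sum_{I\ni i}t_It_{I^*}\ge0,\qquad
C_{ij}=2^{3-k}\sum_{I\not\ni i,j}t_{I\cup\{i\}}\,t_{I\cup\{j\}}\ge0 .
\end{equation}
Thus both metrics $u_\pm^4\gamma$ have non-negative scalar curvature. Keeping only the terms of Eq.~\eqref{key} which pair the empty set with the full set, we also have
\begin{equation}\label{lower}
u_+^4R(u_+^4\gamma)\ge2^{1-k}\Big|\nabla\log\frac{\cosh(V/2+Y)}{\cosh(V/2)}\Big|^2 .
\end{equation}

\subsection{The non-extreme case without bubbles}

Assume now that there are no bubbles. Let $X$ be the orbit space of the double, with the monopoles removed. We give it the metric $\hat g=u_+^4\gamma$ on the original half and, if there is a horizon, $\hat g=u_-^4\gamma$ on the other half.

Put $\mu_I=\prod_{i\in I}\mu_i$. On $M_0$ we have $e^{-2\ell_I}=N\mu_I$ and $4\sum_Ic_I\ell_I=V+x_0$. With $N$ extended as an odd function, both halves are therefore described by the single formula
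\begin{equation}\label{ghat}
\hat g=\frac1{16}\sqrt{\nu\det G}\;(1+N)^2\Big[\prod_I(1+N\mu_I)\Big]^{2^{1-k}}h .
\end{equation}
The product is a symmetric polynomial in the $\mu_i$. It is positive, since $N>-1$ and $0\le\mu_I\le1$. By section \ref{eig}, $\hat g$ equals $\sqrt{\det G}\,h$ times a smooth positive function on the double. So $\hat g$ is smooth across the horizon, and by Eq.~\eqref{cone} every monopole is a puncture.

At infinity, Eqs.~\eqref{charges} and \eqref{B} give $u_+=1+O(r^{-2})$. Together with Eq.~\eqref{field}, this shows that $\Ric(\hat g)=O(r^{-4})$ on the original end. If there is a horizon, then $m>0$ and $B_\infty\ge0$ give $ru_-=c+O(r^{-1/2})$ with $c>0$. The second end is then a puncture, with $s=\log r$, $g_c=r^{-2}\gamma$ and $\Phi=r^{1/2}u_-$.

Lemma \ref{pmt} now shows that $(X,\hat g)$ is Euclidean space with finitely many points removed. By Eq.~\eqref{lower}, the ratio $\cosh(V/2+Y)/\cosh(V/2)$ is constant, and its value at infinity is $1$. Hence $Y=0$, and
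\begin{equation}
\mu_i=1,\qquad\mu_0=N^{-2},\qquad\det G=\nu>0 .
\end{equation}
So there are no monopoles. There is a horizon, because $\mu_0>\mu_i$. Summing Eq.~\eqref{dx} over $i$ gives $p_{0i}=0$, which means that $e_0$ is constant. After a rotation, $e_0=(\sinh\beta,0,\dots,0,\cosh\beta)$ with $\beta\ge0$, and
\begin{equation}\label{boost}
\chi=\eta-(N^{-2}-1)\,\eta e_0\otimes\eta e_0,\qquad R(\gamma)=2|\nabla V|^2 .
\end{equation}

The horizon is totally geodesic for $h$, and so it is umbilic for the Euclidean metric $\hat g$. Being compact, it is a union of disjoint round spheres. Its complement in $X$ has exactly two components, so it is a single sphere $|{\bf x}|=a$, and the original half is the exterior.

Both $e^{V/2}$ and $u_+=\cosh(V/2)$ are annihilated by $-8\Delta+R(\gamma)$. Their ratio $2/(1+N)$ is therefore harmonic for $\hat g$. It equals $2$ on the sphere and $1$ at infinity, so it is $1+a/|{\bf x}|$. Consequently
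\[
N=\frac{1-a/|{\bf x}|}{1+a/|{\bf x}|},\qquad N^{-2}\gamma=\Big(1+\frac a{|{\bf x}|}\Big)^4\dd{\bf x}^2 .
\]
These are the Schwarzschild data of mass $m=2a$. In terms of the Schwarzschild radial coordinate $r$, we have $N^2=1-2m/r$ and $\gamma=\dd r^2+r(r-2m)\dd\Omega^2$.

Finally, put $q=2m\sinh^2\beta$ and $w=1+q/r$. Comparing Eq.~\eqref{boost} with Eq.~\eqref{chi}, we read off
\[
\tau=\frac{N^2}w,\qquad G={\rm diag}(w^{-1},1,\dots,1),\qquad\omega_1=\frac{\sqrt{q(q+2m)}}{r+q},\qquad\omega_a=0\quad(a\ge2).
\]
Eq.~\eqref{twist} gives $F^1=-\sqrt{q(q+2m)}\,\sin\theta\,\dd\theta\wedge\dd\phi$, and the other $F^a$ vanish. This is Eq.~\eqref{BH}, and part (i) is proved.

\subsection{The inequality for the charges}

By Eqs.~\eqref{ext} and \eqref{pos}, we have $\eta-\chi\ge0$ in both cases, whether or not there are bubbles. Hence $Q\ge0$, and Eq.~\eqref{Q} gives the inequalities of part (ii). The solutions \eqref{TN} have $m=0$ and $\sigma=|P|$. The solutions \eqref{BH} have $\sigma=q$ and $|P|^2=q(q+2m)$. So equality holds when there are no bubbles.

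Conversely, suppose that equality holds in Eq.~\eqref{ineq}. The non-negative matrix $(\sigma+2m)\Sigma-PP^T$ has zero trace and therefore vanishes, so $Q$ has rank at most one. In the extreme case we already know that there are no bubbles. In the non-extreme case, let $\kappa_i\ge0$ be the eigenvalues of $B_\infty$. In a suitable $\eta$-orthonormal frame, $Q$ is diagonal with entries $2\kappa_i$ and $2(m+\sum_i\kappa_i)$. The rank condition forces every $\kappa_i$ to vanish. Thus $k-\sum_i\mu_i=o(1/r)$, and Lemma \ref{max} gives $\sum_i\mu_i\equiv k$. Then all $\mu_i$ equal $1$, and $\det G=\nu>0$ on $M$. There are no bubbles, and the proof is complete.

\section{Conclusion}

We have shown that, for any number of toroidal extra dimensions, the only static vacuum solutions without bubbles which satisfy (a)--(c) are the multi-Taub-NUT monopoles and the spherical magnetic black holes. In this class there is no equilibrium between several black holes, between a black hole and a monopole, between a monopole and an antimonopole, or between monopoles of different circles. By part (ii) of the theorem, a distant observer can recognize the two families from $m$, $\sigma$ and $|P|$ alone.

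The Taub-NUT form and the vanishing gravitational mass, found in \cite{RH} within an ansatz, thus follow from regularity and the absence of horizons and bubbles. The branch with the negative sign studied there has $\sigma<0$. It cannot be the far field of any solution satisfying (a)--(c), whatever monopoles, bubbles and horizons lie in the interior.

The classification needs both staticity and the absence of bubbles. Rotation can balance a black hole against a monopole \cite{Camps}, and bubbles can hold black holes in static equilibrium \cite{EHO,CT}. We have not treated degenerate horizons, or metrics which depend on the extra coordinates.

\end{document}
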